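# Complementing ωB- and ωS-regular languages by removing longest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk and Colcombet proved that the ωB-regular languages are exactly the complements of the ωS-regular languages. We give a short proof that treats both directions together. Its core is a greedy construction that repeatedly removes longest paths from the graph of runs. It uses no semigroups, factorisation forests or games, and assumes no earlier result about automata with counters.

## 1. Introduction

Let $T\in\{B,S\}$, and let $\bar T$ be the other letter. An *ωT-automaton* is a nondeterministic finite automaton on infinite words with finitely many counters. Each transition increments, resets or leaves unchanged each counter. A run is accepting if every counter is reset infinitely often and its values just before the resets are bounded ($T=B$) or tend to infinity ($T=S$).

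These automata recognise the *ωT-regular* languages. The same languages are described by ω-regular expressions with an extra exponent $T$, such as $(a^Bb)^\omega$ and $(a^Sb)^\omega$.

**Theorem** (Bojańczyk and Colcombet [1], [2, Theorem 5.1]). *The complement of an ωB-regular language is ωS-regular, and the complement of an ωS-regular language is ωB-regular. Both complementations are effective.*

### Previous work

The only complete proof I know in print is the original one [2, Section 5]. It starts from a hierarchical normal form, obtained by translating automata into expressions and back. It then develops Ramsey theorems for sets of vectors and a theory of strong, weak and stable descriptions. Finally, it analyses runs over Simon's factorisation forests [10], separately for $B$ and $S$.

On finite words, the corresponding result is Colcombet's duality theorem for regular cost functions [5]. It rests on stabilisation monoids and an extension of Simon's theorem to them [6]. Toruńczyk [12] gave a profinite version of this theory, and Skrzypczak [11] related ωT-regular languages to profinite languages. These works suggest a second route to the theorem, but it requires the algebraic theory. The game-based simplifications of Bojańczyk [3] and of Colcombet and Fijalkow [7] address limitedness and history-determinisation on finite words.

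### What is new

The contribution is the proof. The difficulty in complementation is that finitely many counters must control the counts along *all* runs. Lemmas 1 and 2 solve this directly. In a graph of width $n$, the least or greatest count between any two nodes can be estimated from $n$ fixed sets of positions, and these sets come from a greedy choice of paths.

Two short lemmas on splicing and nesting replace the descriptions and the normal form. The theorem then follows by induction on the number of counters. Sections 2–5 prove it for arbitrary automata. The appendix supplies the translations to and from expressions, so that version does not depend on [2] either. As in [2], the construction is effective, and no elementary size bound is claimed.

Several ideas are borrowed:

- Lowering the width of a run graph by removing paths is familiar from Kupferman and Vardi [9].
- Comparing runs with clocks, rerouting them, and eliminating the innermost counter come from [2]. For clocks, see also [8].
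- Lemma 3 is the compactness property mentioned in [2, Section 5.1]. Its proof is related to the splicing in [2, Section 4.3].
- Lemma 4 is a version of the hierarchical normal form of [2]. Its direct proof orders blocks as a latest appearance record would.

We use König's lemma, the infinite Ramsey theorem for pairs, and, in the appendix, Kleene's theorem. We also use Büchi's theorem [4]: monadic second-order logic (MSO), nondeterministic Büchi automata and ω-regular expressions effectively define the same languages of infinite words. Free set variables are read as extra input tracks.

## 2. A convenient form of the definition

Positions of a word are natural numbers. *Time* $t$ is the moment just before position $t$ is read. "Almost all" means all but finitely many.

A family of natural numbers *satisfies $B$* if it is bounded. It *satisfies $S$* if, for every $N$, almost all its members are at least $N$. Finite families satisfy both conditions.

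A *tally* is a finite or infinite sequence of nonempty finite sets of positions, each lying entirely before the next. These sets are its *blocks*, and their elements are its *points*. Think of a block as the increments of a counter between two resets. The *hull* of a nonempty finite set $Z$ is the interval $[\min Z,\max Z]$.

We code a tally by labelling each position as a non-point, a block maximum, or another point. Being such a code is MSO-definable. A tuple of tallies *satisfies $T$* if the family of all its block sizes does.

Let $\varphi(X_1,\dots,X_k)$ be an MSO formula implying that its arguments code tallies. A *solution* on a word $w$ is a tuple $\vec X$ that makes $\varphi$ true on $w$. We call $\varphi$ a *$T$-definition* of the language

$$\{w:\ \text{some solution on } w \text{ satisfies } T\}.$$

**The $T$-definable languages are exactly those recognised by ωT-automata.** Given an automaton, the formula guesses a run that resets every counter infinitely often. The resets of counter $c$ divide its increments into sets, and the blocks of $X_c$ are the nonempty ones. For $T=S$, the formula also requires almost all these sets to be nonempty.

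Conversely, an ωT-automaton guesses $\vec X$, and guesses at the start which tallies are infinite. It simulates a Büchi automaton that checks $\varphi$ and this initial guess. For each infinite tally, it resets a counter at the block maxima and increments it at the other points. The counters of the finite tallies, and one extra counter, are touched only at accepting states, where they are nondeterministically incremented or reset. Such a counter can meet its acceptance condition exactly when accepting states occur infinitely often.

From now on we work with $T$-definitions.

## 3. Counting along all paths at once

A *layered graph* has node set $Q\times\mathbb N$, where $|Q|=n\ge1$. An edge *at position $t$* leads from layer $Q\times\{t\}$ to layer $Q\times\{t+1\}$. Each edge is *marked* or *unmarked*, and two nodes may be joined by one edge of each kind.

Paths are finite unless stated otherwise, and a single node is a path. A path *passes* the positions of its edges. We write $m(\pi)$ for the number of marked edges of $\pi$, and call $\pi$ unmarked if $m(\pi)=0$. Two paths are *parallel* if they have the same first node and the same last node.

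A *ranking* gives the nodes of each layer the distinct ranks $1,\dots,n$. For each rank $j$, it also specifies a set of positions, called *$j$-ticks*.

- A *$j$-arch* is a path whose endpoints have rank $j$ and whose nodes all have rank at least $j$.
- The *span* of a $j$-arch is the number of $j$-ticks it passes.
- The *height* $h(\pi)$ is the largest span of an arch that is a subpath of $\pi$.

Marks depend on the path, whereas ticks are common to all paths. We want a ranking in which height can stand in for the number of marks.

A ranking is a *$B$-guide* if:

- **(B1)** Every arch of span $0$ is parallel to an unmarked path.
- **(B2)** Every unmarked path whose nodes have rank at least $j$ passes at most one $j$-tick.

It is an *$S$-guide* if:

- **(S1)** Every arch of span $0$ is unmarked.
- **(S2)** Every $j$-arch is parallel to a path that is marked at each $j$-tick it passes.

These conditions are MSO-expressible, since a path is coded by a fixed number of sets of positions.

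**Lemma 1.** *Every layered graph has a $B$-guide and an $S$-guide.*

*Proof.* We assign the ranks $j=1,\dots,n$ in turn. Let $H$ be the subgraph induced by the nodes not yet ranked. In case $B$, also delete the marked edges from $H$.

Choose a longest path of $H$ starting in layer $0$. If there are arbitrarily long ones, choose an infinite one, using König's lemma. In case $S$, choose among the longest paths one whose sequence of marks is lexicographically greatest, with marked above unmarked. For infinite paths this maximum exists, again by König's lemma.

If the chosen path ends in layer $t$, call position $t$ a *break* and repeat from layer $t+1$. The chosen paths, called *tracks*, together contain exactly one node of every layer. Give these nodes rank $j$.

*Case $B$.* Let the $j$-ticks be the breaks. The endpoints of a $j$-arch of span $0$ lie on the same track, and tracks are unmarked. This gives (B1).

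An unmarked path with ranks at least $j$ lies in $H$. If it passed two consecutive breaks $t<t'$, it would contain a path from layer $t+1$ to layer $t'+1$. That is longer than the track starting in layer $t+1$, a contradiction. This gives (B2).

*Case $S$.* Let the $j$-ticks be the positions of the marked edges of the tracks. Let $\pi$ be a $j$-arch from $x$ to $y$, and let $P$ be the track through $x$. Following $P$ up to $x$ and then following $\pi$ gives a path of $H$, which cannot be longer than $P$. Hence $y$, having rank $j$, also lies on $P$. The part of $P$ from $x$ to $y$ gives (S2).

If $\pi$ has span $0$, that part of $P$ is unmarked. If $\pi$ had a mark, substituting it into $P$ would give an equally long path with a lexicographically greater sequence of marks. This gives (S1). ∎

Put $f(h)=(4h+8)^n$.

**Lemma 2.** *Let $\pi$ be a path.*

- *Under a $B$-guide, $h(\pi)\le 2m(\pi)+1$, and some parallel path $\pi'$ has $m(\pi')\le f(h(\pi))$.*
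- *Under an $S$-guide, $m(\pi)\le f(h(\pi))$, and some parallel path $\pi'$ has $m(\pi')\ge h(\pi)$.*

*Proof.* We first prove a claim valid for every ranking: a path of height at most $h$ that uses at most $d$ ranks is a concatenation of at most $(4h+8)^d$ parts, each a single edge or an arch of span $0$.

The case $d=0$ is vacuous. For $d>0$, let $j$ be the least rank on the path, and cut the path at its nodes of rank $j$. The segments between consecutive cuts are $j$-arches. Their concatenation is also a $j$-arch, so at most $h$ of them have positive span. The others merge into at most $h+1$ arches of span $0$.

At most $h+2$ segments remain, including the two at the ends. Each consists of at most two edges and at most one path using fewer than $d$ ranks. With $c=(4h+8)^{d-1}$, induction bounds the number of parts by

$$h+1+(h+2)(c+2)\le(4h+8)c.$$

This proves the claim. Thus $\pi$ splits into at most $f(h(\pi))$ single edges and arches of span $0$.

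Under a $B$-guide, replace these arches by unmarked paths, using (B1), to obtain $\pi'$. Also, an arch with $m$ marks consists of $m$ marked edges and $m+1$ unmarked paths. By (B2), its span is at most $2m+1$.

Under an $S$-guide, the arches of span $0$ are already unmarked, so $m(\pi)\le f(h(\pi))$. To obtain $\pi'$, apply (S2) to an arch of largest span in $\pi$. ∎

## 4. Splicing and nesting

**Lemma 3 (splicing).** *Fix $\varphi$ and $w$. Suppose that, for every $N$, some solution has almost all blocks of size at least $N$. Then some solution satisfies $S$.*

*Proof.* Take a Büchi automaton for $\varphi$. For $N\ge1$, let $\rho_N$ be an accepting run on a solution in which almost all blocks have size at least $2N$. The *signature* of $\rho_N$ at time $t$ consists of its state and one bit for each tally. The bit says whether at least $N$ points of an unfinished block have been read.

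There are finitely many signatures, say $s$. Among any $s+1$ runs, some two have equal signatures at infinitely many times. By Ramsey's theorem, there are therefore $N_0<N_1<\cdots$ such that any two of the runs $\sigma_i=\rho_{N_i}$ have equal signatures infinitely often.

Choose times $0=t_0<t_1<\cdots$ such that $\sigma_{i-1}$ and $\sigma_i$ have equal signatures at $t_i$. Take each $t_i$ so late that:

- $\sigma_{i-1}$ visits an accepting state between $t_{i-1}$ and $t_i$;
- every block of $\sigma_{i-1}$ starting before $t_{i-1}$ ends before $t_i$;
- every block of $\sigma_i$ of size less than $2N_i$ ends before $t_i$.

Following $\sigma_i$ on $[t_i,t_{i+1})$ for each $i$ gives an accepting run, and hence a solution.

Let $Z$ be a block of this solution with maximum in $[t_i,t_{i+1})$, where $i\ge1$. The block of $\sigma_i$ with the same maximum, in the same tally, has at least $2N_i$ points. If fewer than $N_i$ of them precede $t_i$, then $|Z|>N_i$. Otherwise the signature bit at $t_i$ is set, so $Z$ receives at least $N_{i-1}$ points from $\sigma_{i-1}$. In both cases $|Z|\ge N_{i-1}$, so the solution satisfies $S$. ∎

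A tuple $\vec X$ is *nested* if, for all $c<d$, no hull of a block of $X_c$ contains a point of $X_d$. A $T$-definition is *nested* if all its solutions are.

**Lemma 4 (nesting).** *Every $T$-definition can be effectively replaced by a nested $T$-definition of the same language.*

*Proof.* Given $k\ge1$ tallies $\vec X$, list all their blocks as $Z_1,Z_2,\dots$ by increasing minimum, breaking ties by tally number. If the hull of an earlier block meets the hull of $Z_i$, then it contains $\min Z_i$. Hence:

$$\text{at most } k-1 \text{ earlier blocks have a hull meeting that of } Z_i. \tag{1}$$

We will choose nonempty subsets of the blocks, called *pieces*, subject to two rules. Pieces of the same block have disjoint hulls. The hull of a piece contains no point of a piece of an earlier block.

Any such family of pieces can be arranged into a nested $k$-tuple. Indeed, if the hulls of two pieces meet, the piece of the later block lies strictly between two consecutive points of the other. Define the *depth* of a piece as the number of other pieces whose hulls contain it. Depths are less than $k$ by (1), and when two hulls meet, the inner piece is deeper. So the pieces of depth $k-c$ form a tally $Y_c$, and $\vec Y$ is nested.

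*Case $B$.* The pieces of $Z_i$ are its nonempty intersections with the maximal intervals of $\mathbb N\setminus(Z_1\cup\dots\cup Z_{i-1})$. Use the MSO formula

> $\vec Y$ is nested, and its blocks are exactly the pieces of some solution $\vec X$ of $\varphi$.

If $\vec X$ satisfies $B$, so does $\vec Y$. Conversely, suppose all pieces have size at most $N$, and let $J$ be the hull of $Z_i$. By (1), at most $k$ of $Z_1,\dots,Z_i$ meet $J$. Place their points in $J$, one block at a time, in order. If $a$ points have been placed, they leave at most $a+1$ gaps, and the next block adds at most $N$ points in each gap. Thus $a+1$ grows by a factor of at most $N+1$ at each step, and $|Z_i|<(N+1)^k$.

*Case $S$.* Use the MSO formula

> $\vec Y$ is nested, and for some solution $\vec X$ of $\varphi$, almost every block of $\vec X$ contains a block of $\vec Y$.

A block of $\vec Y$ lies in at most $k$ blocks of $\vec X$. So if $\vec Y$ satisfies $S$, then $\vec X$ does.

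Conversely, let $\vec X$ satisfy $S$. If it has finitely many blocks, take empty tallies for $\vec Y$. Otherwise the numbers

$$r_i=\min_{\ell\ge i}\left\lfloor\sqrt{|Z_\ell|/k}\right\rfloor$$

are nondecreasing and tend to infinity. For each $i$ with $r_i>0$, in order, we choose one piece of size $r_i$. The block $Z_i$ contains $kr_i$ subsets of size $r_i$ with disjoint hulls. By (1), its hull contains at most $(k-1)r_i$ points of earlier pieces. So the hull of one of these subsets avoids all those points, and we choose that subset. The resulting $\vec Y$ satisfies the formula and $S$. ∎

## 5. Proof of the theorem

By Lemma 4, it suffices to prove the following statement, over all alphabets, by induction on $k$.

> If $L$ has a nested $T$-definition $\varphi(X_1,\dots,X_k)$, then its complement is $\bar T$-definable.

For $k=0$, negate $\varphi$. For $k>0$, we replace the size condition on $X_1$ by an MSO condition on an annotated word.

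### The graph

Let $\mathcal A$ be a Büchi automaton for $\varphi$. Call a block $Z$ *open* at the times $t$ with $\min Z<t\le\max Z$. We may assume that $\mathcal A$ visits no accepting state while a block of $X_1$ is open: it can remember such a visit and postpone it until the block closes. Let $Q$ be its set of states, and let $n=|Q|$.

A transition is *inner* if the position it reads is neither a block maximum of $X_1$ nor a point of $X_2,\dots,X_k$. An inner transition is *marked* if it reads a point of $X_1$. For a word $w$, let $G_w$ be the layered graph whose edges at position $t$ are the inner transitions on the letter $w_t$.

In an accepting run, the *window* of a block $Z$ of $X_1$ is the part of the run from time $\min Z$ to time $\max Z$. By nestedness, it is a path of $G_w$ with $|Z|-1$ marks. Different windows pass disjoint sets of positions.

We may *reroute* all windows simultaneously along any parallel paths of $G_w$. No accepting visit is lost, so the result is an accepting run on $w$. The tallies $X_2,\dots,X_k$ are unchanged. Each new block of $X_1$ has size one more than the number of marks on the corresponding new path.

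### Clocks

An *annotation* $\alpha$ consists of a ranking of $Q\times\mathbb N$ and tallies $C_1,\dots,C_n$, called *clocks*, where the points of $C_j$ are exactly the $j$-ticks. It is coded by a word over a finite alphabet.

A path is *long* if, for some $j$, it contains a $j$-arch that passes every point of some block of $C_j$. This is an MSO property. For $N\ge1$ we have:

- **(a)** If all clock blocks have size at most $N$, then every path of height at least $2N$ is long. Indeed, $2N$ consecutive $j$-ticks include a whole block of $C_j$.
- **(b)** If almost all clock blocks have size at least $N$, then in any accepting run almost all long windows have height at least $N$. Indeed, each exceptional clock block is passed by at most one window.

### The complement

Let $L'$ be the set of annotated words $(w,\alpha)$ for which $\mathcal A$ has an accepting run on $w$ such that $(X_2,\dots,X_k)$ satisfies $T$ and:

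- if $T=B$, only finitely many windows are long;
- if $T=S$, almost all windows are long.

The run and $X_1$ can be quantified inside an MSO formula. Thus $L'$ has a nested $T$-definition with $k-1$ tallies. By induction, its complement is $\bar T$-definable.

Let $K$ be the set of words $w$ having an annotation $\alpha$ such that:

1. its ranking is a $T$-guide of $G_w$;
2. its clocks satisfy $\bar T$;
3. $(w,\alpha)\notin L'$.

The language $K$ is $\bar T$-definable. Its tallies are the clocks together with the tallies used for the complement of $L'$, and everything else is MSO. We show that $K$ is the complement of $L$.

### If $w\in L$, then $w\notin K$

Take an accepting run on a solution satisfying $T$, and any annotation satisfying conditions 1 and 2.

If $T=B$, the windows have boundedly many marks. By Lemma 2, their heights are bounded. The clocks satisfy $S$, so by (b) only finitely many windows are long.

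If $T=S$, the numbers of marks of the windows satisfy $S$. By Lemma 2, so do their heights. The clocks satisfy $B$, so by (a) almost all windows are long.

In both cases $(w,\alpha)\in L'$, so condition 3 fails.

### If $w\notin L$, then $w\in K$

By Lemma 1, take a $T$-guide of $G_w$. For $N\ge1$, form an annotation $\alpha_N$ by cutting each set of ticks into consecutive blocks of size $N$. If the set is finite, its last block may be smaller.

*Case $T=B$.* Suppose $(w,\alpha_N)\in L'$ for some $N$, and take a run witnessing this. By (a), almost all its windows have height less than $2N$. By Lemma 2, these can be rerouted to have at most $f(2N)$ marks each. We obtain a solution satisfying $B$, contrary to $w\notin L$.

Hence $(w,\alpha_N)\notin L'$ for every $N$. The $S$-definition of $K$ therefore has, for every $N$, a solution on $w$ with almost all blocks of size at least $N$. By Lemma 3, $w\in K$.

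*Case $T=S$.* Suppose $(w,\alpha_N)\in L'$ for every $N$, and for each $N$ take a run witnessing this. By (b), almost all its windows have height at least $N$. By Lemma 2, these can be rerouted to have at least $N$ marks each. Thus $\varphi$ has, for every $N$, a solution on $w$ with almost all blocks of size at least $N$. Lemma 3 gives $w\in L$, a contradiction.

Hence $(w,\alpha_N)\notin L'$ for some $N$. The clocks of $\alpha_N$ satisfy $B$, so $w\in K$.

Every formula and automaton above is constructed effectively. This proves the theorem. ∎

## Appendix. Expressions

In [2], ωT-regular languages are defined by expressions and then shown to coincide with the languages of automata. For completeness, we prove that the expressions describe exactly the $T$-definable languages. No complementation of counter conditions is involved.

The syntax of *$T$-expressions* is

$$e::=\emptyset\mid\varepsilon\mid\bar\varepsilon\mid a\mid e\cdot e\mid e+e\mid e^*\mid e^T.$$

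An expression denotes a set $[\![e]\!]$ of finite or infinite sequences of finite words:

- $a$ and $\varepsilon$ give the constant sequences of that word. The constant $\bar\varepsilon$ gives the finite sequences of empty words, and $\emptyset$ gives only the empty sequence.
- Product concatenates two sequences termwise. Sum chooses termwise between two sequences.
- The exponents concatenate consecutive groups of terms. Group sizes are arbitrary for $*$ and must satisfy $T$ for the exponent $T$.

An *ωT-expression* is a finite sum of terms $e\cdot g^\omega$, with $e$ an ordinary regular expression and $g$ a $T$-expression. Such a term denotes the infinite words $vu_0u_1\cdots$ with $v\in e$ and $(u_i)\in[\![g]\!]$.

Let $g^\circ$ be the ordinary expression obtained by reading $T$ as $*$ and $\bar\varepsilon$ as $\varepsilon$. Unwinding the definition gives:

> **(P)** A sequence lies in $[\![g]\!]$ exactly when its terms can be parsed by $g^\circ$ so that, over the whole sequence, $\bar\varepsilon$ is used finitely often and the iteration counts of all uses of the exponent $T$ satisfy $T$.

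This follows by structural induction, listing the uses of each subexpression in order. For a sum, the terms parsed by one summand form a subsequence. Repeating each of them finitely often puts them at the required indices and preserves the condition in (P).

### From expressions to definitions

The $T$-definable languages are closed under finite union, by disjunction and padding with empty tallies. So consider one term $e\cdot g^\omega$.

Call a subexpression $u$ *nullable* if $[\![u]\!]$ contains the infinite sequence $\varepsilon,\varepsilon,\dots$. This is decidable recursively. The only nullable constant is $\varepsilon$. Both $u^*$ and $u^B$ are nullable, and $u^S$ is nullable exactly when $u$ is. A sum needs one nullable argument, and a product needs two.

Whenever $u$ is nullable, replace $u^S$ by $u^*$. They are equivalent, by padding with empty iterations.

In a parse as in (P), a non-nullable subexpression has only finitely many empty uses. Since $e\,g^\omega=e\,(g^\circ)^*g^\omega$, we can move finitely many terms into the prefix and require that only nullable subexpressions have empty uses. These empty uses can be omitted from the parse, because nullability lets us restore them consistently with (P).

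What remains is a set of disjoint nonempty intervals for each occurrence of a subexpression. An MSO formula can guess these intervals and check that they form a parse. For each occurrence of $u^T$, use a tally with one block for each of its intervals. The block consists of the starting positions of the nonempty iterations in that interval.

For $S$, the block sizes are exactly the iteration counts. For $B$, they are the counts after empty iterations are dropped. By (P), we obtain a $T$-definition of $e\cdot g^\omega$.

### From definitions to expressions

By Lemma 4, take a nested $T$-definition of $L$. We use induction on its number $k$ of tallies. The case $k=0$ is Büchi's theorem. For $k>0$, take $\mathcal A$ as in Section 5.

We first construct, for states $p,q$, a $T$-expression $V_{pq}$. It denotes the sequences of words that can be read along inner paths from $p$ to $q$ whose numbers of marks satisfy $T$.

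*Case $S$.* Put

$$V_{pq}=\sum_{r\in Q} A_{pr}\,M_r^S\,A_{rq}.$$

Here $A_{pr}$ is an ordinary expression for the words read along inner paths from $p$ to $r$, and $M_r$ is one for inner loops at $r$ with at least one mark. A parse with $\ell$ iterations gives a path with at least $\ell$ marks. On a path with $m$ marks, some state is the source of at least $m/n$ marked transitions. This gives a parse with at least $m/n-1$ iterations.

*Case $B$.* Introduce symbols $\langle r,s\rangle$ for pairs of states. For each state $r$, take an ordinary expression for the chains

$$\langle r_0,r_1\rangle\langle r_1,r_2\rangle\cdots\langle r_{m-1},r_m\rangle,\qquad r_0=p,\quad r_m=r,\quad m\ge0,$$

and replace its stars by $B$. Replace each symbol by an ordinary expression for the inner paths between its two states that have exactly one mark, on their last transition. Append an ordinary expression for the unmarked inner paths from $r$ to $q$, and sum over $r$. A path with $m$ marks has a parse with all $B$-counts at most $m$. Conversely, a bound on the $B$-counts bounds the chain length $m$.

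Now define a *$(p,q)$-segment* as a run from $p$ to $q$ consisting of an inner path and one final transition. The final transition must read a block maximum of $X_1$ and no point of another tally. Let $W_{pq}$ be the sum of $V_{pr}\cdot a$ over all such final transitions from $r$ to $q$ on a letter $a$.

Form $\mathcal A'$ from $\mathcal A$ by deleting the transitions that read points of $X_1$ and forgetting that tally. Whenever a $(p,q)$-segment exists, add a transition from $p$ to $q$ that reads a new letter $[p,q]$ and no point of any tally.

Expanding the new transitions into arbitrary segments turns accepting runs of $\mathcal A'$ into accepting runs of $\mathcal A$. Every accepting run of $\mathcal A$ arises this way, because it visits no accepting state while a block of $X_1$ is open. Expansion affects neither the block sizes nor the nestedness of $X_2,\dots,X_k$. A segment with $m$ marks contributes one block of $X_1$, of size $m+1$.

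Thus $\mathcal A'$ gives a nested $T$-definition with $k-1$ tallies. By induction, its language has an ωT-expression. Substitute $W_{pq}$ for $[p,q]$ under the ω-powers, and $W_{pq}^\circ$ in the prefixes. By (P), the result denotes $L$. ∎
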